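# Exponential tail bounds for planar loop-erased random walk by subadditivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $M_n$ for the length of the loop-erasure of simple random walk on $\mathbb Z^2$, stopped when it leaves the ball of radius $n$. Barlow and Masson proved that $M_n/\mathbf E[M_n]$ has an exponential upper tail, and that $\mathbf P\{M_n<\lambda^{-1}\mathbf E[M_n]\}\le Ce^{-c\lambda^\alpha}$ for each $\alpha<4/5$, together with versions for general domains. We give a short proof of both results, with $\alpha=1$. It rests on the subadditivity of the height of the walk's first-entrance tree. It uses no multipoint estimates, no separation lemma, no scaling limit and no information about the growth exponent.

## 1. Introduction

Removing the loops of a random walk in the order in which they appear gives the loop-erased random walk (LERW) of Lawler [9]. Its paths are the branches of the uniform spanning tree (UST), by work of Pemantle [16] and Wilson [20], and in the plane it converges to $\mathrm{SLE}_2$ [13].

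For $0\in D\subsetneq\mathbb Z^2$, run a simple random walk from $0$ until it leaves $D$, and let $M_D$ be the number of steps left after its loops are erased. Write $M_n$ when $D$ is the ball $B_n$ of radius $n$. Kenyon [7] showed that $\mathbf E[M_n]=n^{5/4+o(1)}$. Masson [15] gave another proof using $\mathrm{SLE}_2$, and work of Lawler [11] sharpened the estimate to $\mathbf E[M_n]\asymp n^{5/4}$.

Barlow and Masson [3] bounded both tails of $M_D$ on the scale of this mean. We give a new proof of their two main theorems, the second in a stronger form.

**Theorem 1.1.** *There is a constant $c_0>0$ with the following property. If $D\ni0$ is simply connected and every point of $D$ is within distance $n$ of $D^c$, then*
$$\mathbf E\big[e^{c_0M_D/\mathbf E[M_n]}\big]\le2 .$$
*Hence $\mathbf P\{M_D>\lambda\mathbf E[M_n]\}\le2e^{-c_0\lambda}$ for all $\lambda\ge0$.*

**Theorem 1.2.** *There are constants $C,c>0$ such that, whenever $B_n\subset D\subsetneq\mathbb Z^2$ and $\lambda>0$,*
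$$\mathbf P\{M_D<\lambda^{-1}\mathbf E[M_n]\}\le Ce^{-c\lambda}.$$

**Remarks 1.3.**

1. Theorem 1.2 of [3] has $\lambda^\alpha$ in the exponent, for $0<\alpha<4/5$. It follows from ours because $\lambda^\alpha\le1+\lambda$. The improved bound is not itself new: Barlow, Croydon and Kumagai [2] obtained $\lambda^4$ by refining the argument of [3] and using $\mathbf E[M_n]\asymp n^{5/4}$. With that extra input, Proposition 6.6 below also gives $\lambda^4$.

2. The proof of Theorem 1.1 covers the more general setting of [3, Theorem 5.8], where only the steps in a subset of $D$ are counted. See Corollary 5.5.

The proof in [3] bounds the probability that $k$ given points lie on the LERW in terms of non-intersection probabilities, and sums over all configurations of the points. It also needs matching lower bounds for conditioned walks. These steps draw on the separation lemma and the quasi-multiplicativity estimates of [15], and on the non-intersection exponent $3/4$, obtained there from SLE. The later treatments and extensions known to us [2, 6, 18] follow the same method. The proof below uses only the textbook facts listed in Propositions 2.1, 3.1 and 3.2.

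The idea is to work with a larger quantity that is easier to control. Join each vertex visited by the walk to the vertex from which it was first entered. The resulting tree has a branch distributed as the LERW, and its height is subadditive under concatenation of paths. Let $h(n)$ be the largest expected height for a walk stopped on leaving the square of radius $n$. Subadditivity gives an exponential upper tail on the scale $h(n)$, and also
$$h(N)\le C(N/n)^2h(n),\qquad N\ge n. \tag{1.1}$$

It remains to show that the LERW is not much shorter than the longest branch. Suppose that $h$ grows at least about linearly at scale $n$. Then the two ends of the longest branch cannot account for its length, so its middle must. By planar duality, a positive mass of walks crossing a square of size $n$ then have loop-erasures of length at least $ch(n)$. Such a crossing can be attached to the tip of a LERW at bounded cost. Trying this in about $N/n$ concentric squares gives
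$$\mathbf P\{M_D<c(N/n)h(n)\}\le Ce^{-cN/n},\qquad D\supset B_N. \tag{1.2}$$
This bound forces $h$ to keep growing linearly, so it extends to all $n$. Together, (1.1) and (1.2) give Theorem 1.2 and $\mathbf E[M_n]\asymp h(n)$, and Theorem 1.1 follows.

Several ingredients are borrowed. The tree is that of Aldous [1] and Broder [5], and Lemma 5.3 is Khas'minskii's argument [8] applied to a subadditive functional. The iteration over concentric squares and the reflection in Lemma 4.3 come from [3]. Lemma 4.2 is a version for squares of an estimate of Masson, quoted as [3, Proposition 2.3]. The use of duality to study long paths in the UST goes back to [4, 17]. Passing from one good scale to the next is a device familiar from percolation; see Tassion [19].

Sections 2 and 3 contain notation and background. Section 4 proves two random walk estimates by reflection. Section 5 treats the height of the tree and its upper tail. Section 6 proves (1.2) and deduces both theorems.

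## 2. Notation and background for random walks

### 2.1. Sets and paths

We regard $\mathbb Z^2$ as a subset of $\mathbb C$, with Euclidean norm $|\cdot|$ and supremum norm $\|\cdot\|$. Diameters refer to $\|\cdot\|$. For integers $n\ge1$, put
$$B_n(x)=\{y\in\mathbb Z^2:|y-x|\le n\},\qquad R_n(x)=\{y\in\mathbb Z^2:\|y-x\|\le n\},$$
and omit $x$ when it is $0$. The boundary $\partial A$ consists of the points outside $A$ with a neighbour in $A$. A connected set is *simply connected* if its complement has no finite component.

Paths are nearest-neighbour paths, and a path with $j$ steps has *weight* $4^{-j}$. We write $\omega^R$ for the reversal of $\omega$ and $\omega\oplus\omega'$ for concatenation.

Under $\mathbf P^x$, the process $S$ is simple random walk from $x$, and $\mathbf P=\mathbf P^0$. We write $S^z,S^{z'}$ for independent walks from $z,z'$. Let
$$\sigma_A=\min\{j\ge1:S_j\notin A\},\qquad \xi_A=\min\{j\ge1:S_j\in A\}.$$
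By recurrence, $\sigma_A<\infty$ almost surely if $A\ne\mathbb Z^2$. The Green's function $G_A(y,z)$ is the total weight of the paths from $y$ to $z$ in $A$.

### 2.2. Constants

The letters $c,C$ stand for positive absolute constants whose values can change from line to line. Numbered constants keep their values. "Large" means larger than a suitable absolute constant.

### 2.3. Standard estimates

We use the maximum principle and the following facts; see [12, Chapter 6].

**Proposition 2.1.**

1. *(Harnack principle.) Suppose that $y$ and $z$ are joined by a path of at most $n$ steps whose $\varepsilon n$-neighbourhood lies in $A$. Then $G_A(y,z)\ge c(\varepsilon)$, and $f(y)\ge c(\varepsilon)f(z)$ for every $f\ge0$ that is harmonic on $A$. Here $c(\varepsilon)>0$ depends only on $\varepsilon$.*
2. *A walk from $0$ hits any given path from $B_{n+1}$ to $B_{2n}^c$ by time $\sigma_{R_{2n}}$ with probability at least $c$. If $\|y\|=2n$, a walk from $y$ hits any given path from $R_n$ to $R_{4n}^c$ before leaving $R_{4n}\setminus R_n$ with probability at least $c$.*
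3. *If $z\in R_{kn}\setminus R_{2n}$, then $\mathbf P^z\{\sigma_{R_{kn}}<\xi_{R_n}\}\ge c/\ln k$. If $2r\le n\le\|z\|\le6n$, then $\mathbf P^z\{\xi_{R_r}<\sigma_{R_{6n}}\}\le C/\ln(n/r)$.*
4. *$\mathbf E[\sigma_{R_n}]\ge n^2$, and $\mathbf E^z[\sigma_{R_n}]\le Cn^2$ for all $z\in R_n$.*
5. *$\sum_{z\in R_n}\mathbf P^z\{\sigma_{R_{2n}}<\xi_{R_n}\}\le C$.*

The sum in part 5 is a quarter of the effective conductance between $R_n$ and $R_{2n}^c$. It is bounded because these sets are separated by $n$ disjoint cutsets of at most $20n$ edges each.

## 3. Loop-erased walks and spanning trees

### 3.1. Loop-erasure and the first-entrance tree

The loop-erasure $\mathrm L(\omega)$ of a finite path starts at $\omega_0$ and repeatedly takes the step by which $\omega$ last leaves the current vertex, until it reaches the endpoint of $\omega$. The backward loop-erasure is $\mathrm L^R(\omega)=\mathrm L(\omega^R)^R$. Both are subsequences of $\omega$ with the same endpoints. The definitions give the following rule.

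> **(E)** An initial segment of $\mathrm L(\omega)$ that $\omega'$ avoids after time $0$ is an initial segment of $\mathrm L(\omega\oplus\omega')$. A final segment of $\mathrm L^R(\omega)$ that $\omega'$ avoids before its final time is a final segment of $\mathrm L^R(\omega'\oplus\omega)$.

**Proposition 3.1** (Lawler [10, Chapter 7]). *Let $A\subsetneq\mathbb Z^2$.*

1. *For any starting point, $\mathrm L(S[0,\sigma_A])$ and $\mathrm L^R(S[0,\sigma_A])$ have the same law.*
2. *(Domain Markov property.) Given that $\mathrm L(S[0,\sigma_A])$ begins with a path $K\subset A$ ending at $x$, the remainder has the law of $\mathrm L(S[0,\sigma_A])$ under $\mathbf P^x\{\,\cdot\mid\sigma_A<\xi_K\}$.*

The *first-entrance tree* $T(\omega)$ has as vertices the points visited by $\omega$. The parent of a vertex $v\ne\omega_0$ is the point from which $\omega$ first enters $v$. A *branch* is a path in which each vertex is the parent of the next; it need not start at $\omega_0$. First entrances of $\omega$ are last exits of $\omega^R$, so $\mathrm L^R(\omega)$ is a branch of $T(\omega)$.

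### 3.2. The uniform spanning tree

Let $\mathcal U$ be the UST of $\mathbb Z^2$. It is a random spanning tree whose law is invariant under the symmetries of the lattice [16]. For finite $A$, let $\mathcal U_A$ be the UST of the graph in which all points outside $A$ are merged into one *wired* vertex. The following facts can be found in [4], [16] and [14, Chapters 4 and 10].

**Proposition 3.2.**

1. *(Aldous–Broder.) For any starting point, $T(S[0,\infty))$ has the law of $\mathcal U$.*
2. *(Duality.) The dual edges that cross no edge of $\mathcal U$ form a UST of the dual lattice.*
3. *(Rayleigh monotonicity.) If $F$ is a set of edges with endpoints in $A$, then $\mathbf P\{F\subset\mathcal U_A\}\le\mathbf P\{F\subset\mathcal U\}$.*
4. *(Wilson.) For $z,z'\in A$, the path from $z$ to $z'$ in $\mathcal U_A$ visits the wired vertex with probability $\mathbf P\{\mathrm L(S^z[0,\sigma_A])\cap S^{z'}[0,\sigma_A)=\varnothing\}$.*

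## 4. Reflection estimates

The two lemmas of this section concern a walk that starts at the tip of a path and must avoid that path. The first lets it move away from the tip, and the second lets it stay away.

**Definition 4.1.** Let $m\ge40n$ and $R_{3m}\subset D\subsetneq\mathbb Z^2$. Let $K$ be a path in $R_m$ from $0$ to a point $x$ with $\operatorname{Re}x=m$, and put $W=R_{5n}(x)$. For $F\subset D$, set
$$\phi_F(y)=\mathbf P^y\{S[0,\sigma_D]\cap F=\varnothing\},\qquad y\in D,$$
and $\phi_F=1$ off $D$. This function is subharmonic on $D$ and harmonic on $D\setminus F$.

**Lemma 4.2.** *In this setting, let $r\ge1$ and let $I$ be the right side of $\partial R_r(x)$. Then*
$$\mathbf P^x\{\sigma_{R_r(x)}<\xi_K,\ S(\sigma_{R_r(x)})\in I\}\ge\tfrac14\,\mathbf P^x\{\sigma_{R_r(x)}<\xi_K\}.$$

*Proof.* Take $x$ as the origin, so that $K$ misses the open right half-plane. Let $\omega$ be a path counted on the right side, and let $t$ be the last time it lies on a diagonal of $R_r$. After time $t$ it stays in one of the four open sectors between the diagonals.

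If $\operatorname{Re}\omega_t<0$, find the last visit to the imaginary axis before $t$, and reflect the rest of the path in that axis. Now $\omega_t$ is on the boundary of the right sector, and $\omega[1,t]$ still avoids $K$. Next, if necessary, move the part after time $t$ into the right sector. For this use the reflection in the diagonal through $\omega_t$ if $t>0$, and a rotation if $t=0$.

The resulting path is counted on the left side. The map preserves the weight and the time $t$, and it is at most four-to-one. ∎

**Lemma 4.3.** *In the same setting, there is a point $w\in R_{40n}(x)$ with $\operatorname{Re}(w-x)\ge20n$ such that*
$$\phi_{K\cup W}(w)\ge c\max_W\phi_K .$$

*Proof.* Write $\psi=\phi_{K\cup W}$. The maximum of $\phi_K$ on $R_{10n}(x)$ is attained at some $y$ with $\|y-x\|=10n$. By Proposition 2.1(2), a walk from $y$ hits $K$ before $W$ with probability at least $c$. So $\phi_K(y)\le\psi(y)+(1-c)\phi_K(y)$, which gives
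$$\psi(y)\ge c\max_W\phi_K .$$

Let $z\mapsto z^*$ be the reflection in the line $\operatorname{Re}z=m+15n$. The rectangle
$$V=\{z\in R_{2m}:\operatorname{Re}z\ge m+15n\}$$
misses $K\cup W$, and its reflection lies in $R_{2m}$. By the maximum principle and the Harnack principle, there is $C\ge1$ such that $\max_{R_{2m}}\psi\le C\psi(z)$ whenever $\|z\|=2m$.

The function $\psi(z^*)-C\psi(z)$ is therefore nonpositive on the top, bottom and right sides of $V$. It is also nonpositive on the left side, where $z^*=z$. Being subharmonic, it is nonpositive throughout $V$. Take $w=y^*\in V$. ∎

## 5. Exponential moments for the height

**Definition 5.1.** For $Q\subset\mathbb Z^2$, let $H_Q(\omega)$ be the maximum, over the branches of $T(\omega)$, of the number of steps of the branch that start in $Q$. Thus $H=H_{\mathbb Z^2}$ is the height of the tree. Put
$$h(n)=\max_{x\in R_n}\mathbf E^x\big[H(S[0,\sigma_{R_n}])\big].$$

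**Lemma 5.2.** *For any paths $\omega,\omega'$ that can be concatenated,*
$$H_Q(\omega)\le H_Q(\omega\oplus\omega')\le H_Q(\omega)+H_Q(\omega').$$

*Proof.* Extending a path only adds edges to its tree, which gives the first inequality.

Times of first visit increase along a branch of $T(\omega\oplus\omega')$. The branch therefore consists of a branch of $T(\omega)$ followed by steps into points not visited by $\omega$; either part may be empty. These later steps are first entrances of $\omega'$, so they form a branch of $T(\omega')$. ∎

In particular, $h$ is nondecreasing. By Propositions 2.1(4) and 3.1(1),
$$n\le\mathbf E[M_n]\le h(n)\le Cn^2. \tag{5.1}$$

**Lemma 5.3.** *Let $A\subsetneq\mathbb Z^2$ and $a\ge1$. Suppose that $\mathbf E^x[H_Q(S[0,\sigma_A])]\le a$ for all $x\in A$. Then, for all $x\in A$ and $\lambda\ge0$,*
$$\mathbf P^x\{H_Q(S[0,\sigma_A])\ge\lambda a\}\le2^{1-\lambda/3}.$$

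*Proof.* Let $b=\lceil2a\rceil\le3a$. By Lemma 5.2, the process $H_Q(S[0,t])$ has increments $0$ or $1$, so it equals $jb$ at the first time $\tau$ at which it is at least $jb$.

For the process to reach $(j+1)b$ by time $\sigma_A$, we need $\tau<\sigma_A$ and $H_Q(S[\tau,\sigma_A])\ge b$. By the strong Markov property and Markov's inequality, the second event has conditional probability at most $1/2$. Hence $\mathbf P^x\{H_Q(S[0,\sigma_A])\ge jb\}\le2^{-j}$. Take $j=\lfloor\lambda/3\rfloor$. ∎

Call a set $Q\subset D$ *$n$-shallow in $D$* if, for each $z\in Q$, some path in $D^c$ connects $B_{n+1}(z)$ to $B_{2n}(z)^c$. A domain as in Theorem 1.1 is $n$-shallow in itself, since the components of its complement are infinite.

**Lemma 5.4.**

1. *If $N\ge n$, then $h(N)\le C(N/n)^2h(n)$.*
2. *If $Q$ is $n$-shallow in $D\subsetneq\mathbb Z^2$ and $x\in D$, then $\mathbf E^x[H_Q(S[0,\sigma_D])]\le Ch(n)$.*
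3. *If $k\ge2$, $x,y\in R_{kn}$ and $Q=R_{3n}(y)$, then $\mathbf E^x[H_Q(S[0,\sigma_{R_{kn}}])]\le C(\ln k)h(n)$.*

*Proof.* Given sets $A,Q$ and a radius $\rho$, let $t_0=0$ and, for $j\ge1$,
$$s_j=\min\{i\ge t_{j-1}:S_i\in Q\},\qquad t_j=\min\{i>s_j:\|S_i-S_{s_j}\|>\rho\}.$$
Let $J$ be the number of $j$ with $s_j<\sigma_A$. No step outside the pieces $S[s_j,t_j]$ starts in $Q$. So Lemma 5.2 and the strong Markov property give
$$\mathbf E^x[H_Q(S[0,\sigma_A])]\le\sum_{j\ge1}\mathbf E^x\big[H(S[s_j,t_j]);\,s_j<\sigma_A\big]\le h(\rho)\,\mathbf E^x[J].$$

For part 1, take $A=R_N$, $Q=\mathbb Z^2$ and $\rho=n$. Each piece has conditional mean duration at least $n^2$, and $t_J\le\sigma_{R_{2N}}$. Thus $n^2\mathbf E^x[J]\le CN^2$.

For part 2, take $A=D$ and $\rho=2n$. By Proposition 2.1(2), each piece hits $D^c$ with conditional probability at least $c$. Thus $\mathbf E^x[J]\le C$.

For part 3, take $A=R_{kn}\subset R_{3kn}(y)$ and $\rho=9n$. Each piece ends outside $R_{6n}(y)$. If the walk has not yet left $A$, then by Proposition 2.1(3) it does so before returning to $Q$ with probability at least $c/\ln k$. Thus $\mathbf E^x[J]\le C\ln k$.

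In the last two cases $h(\rho)\le Ch(n)$ by part 1. ∎

Let $M_{Q,D}$ be the number of points of $Q$ on $\mathrm L(S[0,\sigma_D])$, so that $M_{D,D}=M_D$.

**Corollary 5.5.** *If $0\in D\subsetneq\mathbb Z^2$ and $Q$ is $n$-shallow in $D$, then*
$$\mathbf E\big[e^{cM_{Q,D}/h(n)}\big]\le2 .$$

*Proof.* The backward loop-erasure is a branch, so by Proposition 3.1(1), $M_{Q,D}$ is stochastically dominated by $H_Q(S[0,\sigma_D])$. Lemmas 5.3 and 5.4(2) give $\mathbf P\{M_{Q,D}\ge\lambda h(n)\}\le2e^{-c'\lambda}$ for an absolute constant $c'>0$. Integrating, the expectation is at most $1+2c/(c'-c)$. Take $c=c'/3$. ∎

## 6. The lower tail of $M_D$

### 6.1. Crossings with a long loop-erasure

**Definition 6.1.** A *crossing* at scale $n$ is a path that visits $R_n$, has both endpoints in $\partial R_{2n}$, and otherwise lies in $R_{2n}$. Let $\nu_n$ be the measure giving each crossing its weight, and write $\nu_n[\,\cdot\,]$ for integrals against it. Let $Z(\omega)$ be the number of points of $R_n$ on $\mathrm L^R(\omega)$.

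The measure $\nu_n$ is invariant under reversal and under the symmetries of the square. Cut a crossing at its first visit to $R_n$ and reverse the first part. This shows that the total mass of $\nu_n$ is the sum in Proposition 2.1(5), so it is at most $C$. Given the first part, the second is a random walk stopped on leaving $R_{2n}$.

Call an edge $e$ *$n$-central* if $e\in\mathcal U$ and both components of $\mathcal U\setminus\{e\}$ have diameter at least $4n$.

**Lemma 6.2.** *Any given edge is $n$-central with probability at most $n^{-2}\nu_n[Z]$.*

*Proof.* Call this probability $\pi$. Put $A=R_{2n}$, and fix $z\in R_n$ and a neighbour $z'$ of $z$.

Suppose that $e$ is $n$-central. Its dual edge closes a cycle in the dual tree. This cycle crosses $e$ and no other edge of $\mathcal U$, so it surrounds a component of $\mathcal U\setminus\{e\}$. Its diameter therefore exceeds $4n$, the diameter of $A$. By Proposition 3.2(2) and lattice invariance,
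$$\pi\le\mathbf P\{\text{the path from $z$ to $z'$ in $\mathcal U$ leaves }A\}.$$

Sum Proposition 3.2(3) over all self-avoiding paths from $z$ to $z'$ in $A$, and take complements. With Propositions 3.2(4) and 3.1(1), this gives
$$\pi\le\mathbf P\{\mathrm L^R(S^z[0,\sigma_A])\cap S^{z'}[0,\sigma_A]=\varnothing\}.$$
Including the last point of $S^{z'}$ makes no difference here, because each point of $\partial A$ has only one neighbour in $A$.

On this event, form the crossing
$$\omega=S^{z'}[0,\sigma_A]^R\oplus[z',z]\oplus S^z[0,\sigma_A].$$
By (E), $z\in\mathrm L^R(\omega)$. The two walks are recovered by cutting $\omega$ at its first visit to $z$, and the extra step has weight $1/4$. Hence $\pi\le4\nu_n\{z\in\mathrm L^R(\omega)\}$. Now sum over the $(2n+1)^2$ points $z\in R_n$. ∎

**Lemma 6.3.** *There is a constant $C_1$ such that, for all integers $k\ge2$ and $n\ge1$,*
$$h(kn)\le C_1k^2\nu_n[Z]+C_1(\ln k)^2h(n).$$

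*Proof.* Start $S$ at any point of $R_{kn}$, and realize $\mathcal U$ as $T(S[0,\infty))$. A branch of $T(S[0,\sigma_{R_{kn}}])$ is then a path of $\mathcal U$ inside $R_{kn+1}$.

Outside an initial and a final segment, each of diameter at most $4n$, all edges of the branch are $n$-central. Each of these two segments lies in one of the $(2k+1)^2$ squares $Q=R_{3n}(y)$ with $y\in n\mathbb Z^2\cap R_{kn}$. Therefore
$$H(S[0,\sigma_{R_{kn}}])\le\#\{n\text{-central edges in }R_{kn+1}\}+2\max_QH_Q(S[0,\sigma_{R_{kn}}]).$$

By Lemma 6.2, the first term has mean at most $Ck^2\nu_n[Z]$. By Lemma 5.4(3), Lemma 5.3 applies to each $Q$ with $a=C(\ln k)h(n)$. A union bound shows that the maximum has mean at most
$$a\int_0^\infty\min\{1,(2k+1)^22^{1-\lambda/3}\}\,d\lambda\le Ca\ln k.\qquad∎$$

From now on, fix an integer $k\ge2$ with $C_1(\ln k)^2\le k/4$. Call $n$ *good* if
$$h(kn)\ge(k/2)\,h(n).$$

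A crossing from $u$ to $v$ is *$r$-direct* if it avoids $R_{6r}(u)$ from its first visit to $R_n$ onwards, and avoids $R_{6r}(v)$ up to its last visit to $R_n$.

**Proposition 6.4.** *There are constants $c_1>0$ and $0<\delta\le1/20$ such that, for every large good $n$ and $r=\lfloor\delta n\rfloor$,*
$$\nu_n\{\omega\text{ is $r$-direct and }Z(\omega)\ge c_1h(n)\}\ge c_1 .$$

*Proof.* Since $n$ is good, Lemma 6.3 gives $\nu_n[Z]\ge ch(n)$.

Let $\tilde\omega$ be the part of $\omega$ from its first visit to $R_n$ onwards. Lemma 5.2 gives $Z(\omega)\le H_{R_n}(\omega)\le H(\tilde\omega)$. So $\nu_n[Z^2]\le Ch(2n)^2\le Ch(n)^2$, by Lemmas 5.3 and 5.4(1). For $\varepsilon>0$, the Cauchy–Schwarz inequality now gives
$$ch(n)\le\nu_n[Z]\le C\varepsilon h(n)+Ch(n)\,\nu_n\{Z\ge\varepsilon h(n)\}^{1/2}.$$
Hence $\nu_n\{Z\ge c_1h(n)\}\ge2c_1$ for a small enough constant $c_1$.

By Proposition 2.1(3), the crossings for which $\tilde\omega$ hits $R_{6r}(u)$ have mass at most $C/\ln(n/(6r))$. By reversal, the same bound holds for those that violate the condition at $v$. Choose $\delta$ so that these two bounds add up to at most $c_1$. ∎

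### 6.2. Attaching a crossing to the tip

**Proposition 6.5.** *There is a constant $c_2>0$ with the following property. Let $n$ be large and good, let $\ell=\lceil c_1h(n)\rceil$, and let $D,K,x,W$ be as in Definition 4.1. Then*
$$\mathbf P^x\{\mathrm L(S[0,\sigma_D])\text{ stays in $W$ for its first $\ell$ steps}\mid\sigma_D<\xi_K\}\ge c_2 .$$

*Proof.* Let $r=\lfloor\delta n\rfloor$ and $q=\mathbf P^x\{\sigma_{R_r(x)}<\xi_K\}$. By the strong Markov property,
$$\mathbf P^x\{\sigma_D<\xi_K\}\le q\max_W\phi_K. \tag{6.1}$$
We construct successful trajectories whose total weight is at least a constant times the right side.

*Placing the crossing.* Each side of $\partial R_{2n}$ is a union of at most $C$ segments of $2r+1$ points. By rotation invariance, there is such a segment on the left side for which the crossings of Proposition 6.4 that start in it have mass at least $c$. Translate this segment onto $I$, the right side of $\partial R_r(x)$. Let $\mathcal G$, $\Lambda$ and $\Lambda'$ be the corresponding translates of this family of crossings, of $R_{2n}$ and of $R_n$. Put
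$$U=R_{2r}(x),\qquad A=(U\cup\Lambda)\setminus K .$$
Then $U\cup\Lambda\subset W$, and $\Lambda$ lies in the half-plane $\operatorname{Re}(z-x)\ge r+2$.

*From the tip through the crossing.* Let $\omega\in\mathcal G$ run from $u\in I$ to $v$. Let $\omega'$ be any path from $x$ to $u$ that lies in $U\setminus K$ after time $0$. By Lemma 4.2 and Proposition 2.1(1), these paths $\omega'$ have total weight at least
$$\frac q4\min_{y\in I}G_{U\setminus K}(y,u)\ge cq .$$

Since $\omega$ is $r$-direct, $v$ is outside $R_{6r}(u)$, which contains $R_{4r}(x)$. So $\omega'\oplus\omega$ is a possible trajectory of $S[0,\sigma_A]$. It determines the pair $(\omega',\omega)$, because $\omega$ starts at the last time before the end at which the trajectory is outside $\Lambda$. These trajectories therefore have total weight at least $cq$.

Call a self-avoiding path $\zeta$ from $x$ to $v$ *suitable* if $v\in\partial\Lambda\setminus R_{4r}(x)$ and $\zeta$ stays outside $R_r(v)$ for its first $\ell$ steps. We claim that $\zeta=\mathrm L^R(\omega'\oplus\omega)$ is suitable.

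From its first point in $\Lambda'$ onwards, $\mathrm L^R(\omega)$ avoids $U$, and hence avoids $\omega'$. By (E), $\zeta$ contains at least $\ell$ points of $\Lambda'$, none of which is $x$. Moreover, $\omega'\oplus\omega$ avoids $R_r(v)$ up to its last visit to $\Lambda'$, and so does its subsequence $\zeta$. This proves the claim. By Proposition 3.1(1),
$$\mathbf P^x\{\mathrm L(S[0,\sigma_A])\text{ is suitable}\}\ge cq. \tag{6.2}$$

*From the crossing to $\partial D$.* On the event in (6.2), let $v=S(\sigma_A)$ and
$$F=K\cup\big((U\cup\Lambda)\setminus R_r(v)\big)\subset K\cup W .$$
The first $\ell$ steps of $\mathrm L(S[0,\sigma_A])$ lie in $F\cap W$. If the walk goes on to leave $D$ without hitting $F$, then $\sigma_D<\xi_K$, and by (E) these steps are never erased. This has conditional probability $\phi_F(v)$.

Join $v$ to the point $w$ of Lemma 4.3 as follows. Take $\lfloor r/2\rfloor$ steps straight away from $\Lambda$. Follow the boundary of $\Lambda$ at that distance until you are to its right, going in the direction that avoids $R_{4r}(x)$. Then take a shortest path to $w$. This route has at most $Cn$ steps, and its $r/4$-neighbourhood lies in $D\setminus F$. By the Harnack principle and Lemma 4.3,
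$$\phi_F(v)\ge c\,\phi_F(w)\ge c\,\phi_{K\cup W}(w)\ge c\max_W\phi_K. \tag{6.3}$$

Multiply (6.2) by (6.3) and compare with (6.1). ∎

### 6.3. Iteration and proofs of the theorems

**Proposition 6.6.** *For all $n,N\ge1$ and all $D$ with $B_N\subset D\subsetneq\mathbb Z^2$,*
$$\mathbf P\{M_D<c(N/n)h(n)\}\le Ce^{-cN/n}. \tag{6.4}$$

*Proof.* *Suppose first that $n$ is large and good.* By increasing $C$, we may assume that $J=\lfloor N/(200n)\rfloor\ge1$. Let $\gamma=\mathrm L(S[0,\sigma_D])$, and for $1\le j\le J+1$ let $\tau_j$ be the first time at which $\|\gamma\|=40jn$.

For $j\le J$ we have $R_{120jn}\subset B_N$. After a rotation, $K=\gamma[0,\tau_j]$ is thus as in Definition 4.1, with $m=40jn$. The domain Markov property and Proposition 6.5 give
$$\mathbf P\{\tau_{j+1}-\tau_j\ge c_1h(n)\mid\gamma[0,\tau_j]\}\ge c_2 .$$
The number of $j\le J$ for which this event occurs therefore dominates a binomial variable with parameters $J$ and $c_2$. By the Chernoff bound,
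$$\mathbf P\{M_D<\tfrac12c_1c_2Jh(n)\}\le e^{-c_2J/8},$$
which proves (6.4) for such $n$.

*Next we show that good scales occur regularly.* Put $a_j=(2/k)^jh(k^j)$, so that $k^j$ is good exactly when $a_{j+1}\ge a_j$. By (5.1), $a_j\ge2^j$, so infinitely many powers of $k$ are good.

Let $n=k^j$ be large and good. For large $i$ and $N=k^{j+i}$, the case just proved gives $h(N)\ge\mathbf E[M_N]\ge ck^ih(n)$. With Lemma 5.4(1), this yields
$$a_{j+i}\ge c2^ia_j\ge c'2^ia_{j+1}.$$
Fix a large $i$, independent of $j$, with $c'2^i\ge1$. Then $a_{j+1},\dots,a_{j+i}$ is not strictly decreasing, so one of $k^{j+1},\dots,k^{j+i-1}$ is good.

It follows that for every $n\ge1$ there is a large good $n'$ with $n\le n'\le Cn$. Since $h(n')\ge h(n)$, the bound (6.4) for $n'$ implies it for $n$, with other constants. ∎

*Proof of Theorem 1.2.* Let $B_N\subset D\subsetneq\mathbb Z^2$. By Proposition 6.6 and Lemma 5.4(1), there is $c_3>0$ such that
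$$\mathbf P\{M_D<c_3(n/N)h(N)\}\le Ce^{-cN/n},\qquad1\le n\le N .$$
We deduce that
$$\mathbf P\{M_D<\lambda^{-1}h(N)\}\le Ce^{-c\lambda},\qquad\lambda>0. \tag{6.5}$$
For $\lambda<1/c_3$, this holds once $C$ is large enough. For $\lambda>h(N)/N$, the probability is zero because $M_D\ge N$. In the remaining case, $\lambda\le CN$ by (5.1). Then $n=\lceil N/(c_3\lambda)\rceil$ satisfies $n\le N$ and $N/n\ge c\lambda$, and the previous display gives (6.5).

Since $\mathbf E[M_N]\le h(N)$, the theorem follows. ∎

*Proof of Theorem 1.1.* Apply (6.5) with $N=n$, $D=B_n$ and a constant $\lambda$ for which the right side is at most $1/2$. This gives $\mathbf E[M_n]\ge ch(n)$.

Corollary 5.5 therefore holds with $\mathbf E[M_n]$ in place of $h(n)$ and a smaller constant $c_0$. The case $Q=D$ is the exponential moment bound, and Markov's inequality gives the tail bound. ∎
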